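\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\jv{\langle v\rangle}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}

\begin{document}

\begin{center}
{\LARGE Fractional hydrodynamic limit of a nonlinear kinetic equation in a container with Maxwell walls}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 8mm

\noindent{\bf Abstract.} An incompressible fluid system with fractional viscosity and heat conduction is derived in a bounded Lipschitz domain from a nonlinear BGK model with heavy-tailed flight times and Maxwell's wall law. The limit is global in time, requires only an entropy bound on the data, and produces weak solutions of Leray type. The dissipation is a fractional power of the free transport operator, equipped with the wall law and restricted to the fluid modes. It contains a coupling which is absent from the classical Navier--Stokes--Fourier system: in every nonconvex container with diffuse or absorbing walls, temperature differences set the gas in motion at leading order.

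\section{Introduction}

A wall acts on fractional diffusion not only through a boundary condition, but also by changing the operator in the interior. Aceves-S\'anchez and Schmeiser \cite{AS} identified this operator for a linear kinetic equation with one conserved quantity and an absorbing wall: particles jump only between points which see each other. We answer the corresponding question for a fluid. The kinetic equation is nonlinear and conserves mass, momentum and energy, and the wall may absorb, diffuse and mirror particles. In general the limit is not obtained by putting a fractional Laplacian into each equation of the Navier--Stokes--Fourier system.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain with outward normal $\nu$, and let $1<\alpha<2$. The time between two collisions of a particle has a density $p$ satisfying
\begin{equation}\label{p}
\int_0^\infty p\,ds=\int_0^\infty sp\,ds=1,\qquad C^{-1}\le(1+s)^{1+\alpha}p(s)\le C,\qquad \lim_{s\to\infty}s^{1+\alpha}p(s)=\kappa .
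\end{equation}
We put $\Psi(s)=\int_s^\infty p$. The unknown $f_\eps(t,x,v,s)$ depends on the time $s>0$ since the last collision and solves
\begin{equation}\label{kin}
\eps^\alpha\partial_tf_\eps+\eps v\cdot\nabla_xf_\eps+\partial_sf_\eps=-\frac p\Psi f_\eps,\qquad
f_\eps|_{s=0}=\mathcal M\Big[\int_0^\infty\frac p\Psi f_\eps\,ds\Big].
\end{equation}
Here $\mathcal M[f]=R(2\pi\Theta)^{-d/2}e^{-|v-U|^2/2\Theta}$ is the Maxwellian with the mass, momentum and energy of $f$, and $\mathcal M[0]=0$. Let $M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. For $x\in\partial\Omega$, $v\cdot\nu<0$, and each $s$, we prescribe
\begin{equation}\label{bc}
f_\eps(v)=(1-a-b)f_\eps\big(v-2(v\cdot\nu)\nu\big)+a\sqrt{2\pi}\,M(v)\int_{v'\cdot\nu>0}f_\eps(v')\,v'\cdot\nu\,dv'+b\,\Psi M(v),
\end{equation}
with measurable $a(x),b(x)\ge0$ and $0<a_0\le a+b\le1$. The wall is impermeable if $b\equiv0$, and $b\equiv1$ is the inflow condition of \cite{AS}, for the deviation from equilibrium. Finally,
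\begin{equation}\label{ic}
f_\eps(0,x,v,s)=\Psi(s)M(v)F^{in}_\eps(x,v),\qquad F_\eps^{in}\ge0 .
\end{equation}
For $p=e^{-s}$, the function $\int f_\eps\,ds$ would solve the usual BGK equation. Only the law of the flight times has been changed.

We write $dm=M\,dx\,dv$ on $\Omega\times\R^d$, denote the scalar product and norm of $L^2(m)$ by $(\cdot,\cdot)$ and $\|\cdot\|$, and set
\[
H(F)=\int h(F)\,dm,\qquad h(y)=y\log y-y+1,\qquad e(v)=\frac{|v|^2-d-2}2,\qquad \jv=\sqrt{1+|v|^2}.
\]
Let $Z_s=(X_s,V_s)$ be the state of a particle which interacts with the wall only. It moves along straight lines. At the wall it is absorbed with probability $b$, and then $Z_s=\dagger$. It is re-emitted with the velocity density $\sqrt{2\pi}|v\cdot\nu|M$ with probability $a$. Otherwise it is mirrored. We put $P_s\phi(z)=\E_z\phi(Z_s)$, with $\phi(\dagger)=0$.

Let $L^2_\sigma$ be the $L^2$-closure of the divergence free fields in $C_c^\infty(\Omega)$. The fluid states and the test functions are
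\begin{align*}
\mathbb H&=\{q=\varpi+u(x)\cdot v+\theta(x)e(v):\ \varpi\in\R,\ u\in L^2_\sigma,\ \theta\in L^2(\Omega)\},\\
\mathbb V&=\{\phi=\varpi+\varphi(x)\cdot v+\chi(x)e(v):\ \varpi\in\R,\ \varphi,\chi\in C_c^\infty(\Omega),\ \nabla\cdot\varphi=0\},
\end{align*}
where in both spaces $\varpi=0$ unless $b\equiv0$. For $\phi\in\mathbb V$ and $q\in L^2(m)$ let
\begin{equation}\label{A}
\cA\phi=\kappa\int_0^\infty\frac{P_s\phi-\phi-s\,v\cdot\nabla_x\phi}{s^{1+\alpha}}\,ds,\qquad
\cD(q)=\kappa\int_0^\infty\frac{(q,q-P_sq)}{s^{1+\alpha}}\,ds\in[0,\infty].
\end{equation}
Solutions of \eqref{kin}--\eqref{ic} are understood in the mild sense of Section \ref{sec:est}.

\begin{theorem}\label{main}
Let $\eta=\eps^{\alpha-1}$ and $H(F^{in}_\eps)\le C_0\eta^2$, with any constant $C_0$. For each $\eps\in(0,1)$, problem \eqref{kin}--\eqref{ic} has a global solution. For any choice of solutions, define $\bar g_\eps$ by $\int f_\eps\,ds=M(1+\eta\bar g_\eps)$. Every sequence $\eps\to0$ has a subsequence along which
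\[
\bar g_\eps\rightharpoonup q=\varpi+u\cdot v+\theta e\qquad\text{weakly in }L^1\big((0,T)\times\Omega\times\R^d;\jv^2dt\,dm\big)\text{ for all }T .
\]
The limit $q:[0,\infty)\to\mathbb H$ is weakly continuous, and $(\bar g_\eps(t),\phi)\to(q(t),\phi)$ locally uniformly in $t\ge0$ for $\phi\in\mathbb V$. Extended by zero, $u$ and $\theta$ belong to $L^2(0,\infty;H^{\alpha/2}(\R^d))$. For all $t\ge0$ and $\phi\in\mathbb V$,
\begin{gather}
(q(t),\phi)-(q(0),\phi)=\int_0^t\Big[\int_\Omega\Big(u\otimes u:\nabla\varphi+\frac{d+2}2\,\theta u\cdot\nabla\chi\Big)dx+(q,\cA\phi)\Big]dt',\label{weak}\\
\frac12\|q(t)\|^2+\int_0^t\cD(q)\,dt'\le\liminf_{\eps\to0}\eta^{-2}H(F_\eps^{in}).\label{energy}
\end{gather}
\end{theorem}

Let $\mathcal T$ be the operator $v\cdot\nabla_x$ with the homogeneous wall law, so that $P_s=e^{-s\mathcal T^*}$. By Balakrishnan's formula, $\cA=\kappa\Gamma(-\alpha)(\mathcal T^*)^\alpha$. Thus \eqref{weak} is the weak form of
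\begin{align*}
\partial_tu+\nabla\cdot(u\otimes u)+\nabla P&=\kappa\Gamma(-\alpha)\int v\,\mathcal T^\alpha q\,M\,dv,&\nabla\cdot u&=0,\\
\tfrac{d+2}2\big(\partial_t\theta+\nabla\cdot(u\theta)\big)-\partial_t\varpi&=\kappa\Gamma(-\alpha)\int e\,\mathcal T^\alpha q\,M\,dv,&(u,\theta)|_{\partial\Omega}&=0 .
\end{align*}
The density fluctuation is $\varpi-\theta$. For an impermeable wall its integral is conserved, and this determines $\varpi(t)$.

\begin{remark}
For $q^{in}\in\mathbb H$, the data $F^{in}_\eps=1+\eta q^{in}\one_{|q^{in}|\le\eta^{-1/2}}$ give $q(0)=q^{in}$, and the right hand side of \eqref{energy} equals $\frac12\|q^{in}\|^2$. Then \eqref{energy} is Leray's energy inequality. As for classical Leray solutions, uniqueness is not asserted.
\end{remark}

\begin{remark}
In \cite{AS} long flights are caused by heavy-tailed velocities. With a tail of index $\alpha<2$ the energy is infinite. With lighter tails, viscosity and heat conduction do not become fractional on the same time scale \cite{HM}. For this reason we place the tail in the flight time. The displacement $y=sv$ between collisions still has a density decaying like $|y|^{-d-\alpha}$.
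\end{remark}

For the absorbing wall, $\cA$ can be computed explicitly. Let $\mathcal S_\Omega(x)=\{y:[x,y]\subset\Omega\}$ and $\omega=(y-x)/|y-x|$. For scalar or vector valued test functions put
\begin{gather*}
J\chi(x,y)=\frac{\chi(y)\one_{\mathcal S_\Omega(x)}(y)-\chi(x)-(y-x)\cdot\nabla\chi(x)}{|y-x|^{d+\alpha}},\qquad \mathcal L\chi=\int_{\R^d}J\chi\,dy,\\
\mathcal V\varphi=\int_{\R^d}\omega\,(\omega\cdot J\varphi)\,dy,\qquad
\mathcal C\chi=\int_{\R^d}\omega\,J\chi\,dy,\qquad
\mathcal C\cdot\varphi=\int_{\R^d}\omega\cdot J\varphi\,dy .
\end{gather*}
Up to the factor $\Gamma(\alpha+1)$, $\mathcal L$ is the operator found in \cite{AS}.

\begin{theorem}\label{force}
{\rm(i)} If $b\equiv1$, there are constants $c_1,c_2,c_3>0$ such that
\begin{equation}\label{expl}
(q,\cA\phi)=\int_\Omega\big(c_1u\cdot\mathcal V\varphi+c_2\theta\,\mathcal L\chi+c_3(u\cdot\mathcal C\chi+\theta\,\mathcal C\cdot\varphi)\big)dx,\qquad q\in\mathbb H,\ \phi\in\mathbb V.
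\end{equation}
If moreover $\Omega$ is convex, the terms with $c_3$ vanish, and $\mathcal V$ and $\mathcal L$ act as positive multiples of the restricted fractional Laplacian $-(-\Delta|_\Omega)^{\alpha/2}$.

{\rm(ii)} Let $a+b\equiv1$ and let $\Omega$ be nonconvex. Then there is a nonzero $\gamma\in L^2(\Omega)$ with the following property. If a weakly continuous solution of \eqref{weak} satisfies $\int\theta(0)\gamma\,dx\ne0$, its velocity does not vanish identically on any time interval $(0,t)$.
\end{theorem}

Fractional diffusion limits on the whole space go back to \cite{MMM,Me}. After \cite{AS}, reflecting walls were treated in half-spaces, balls and intervals \cite{Ce1,Ce2,CMP1,CMP2}, and diffuse reflection in strongly convex domains in \cite{BF}. These works concern linear equations for one density. Several conservation laws are considered in \cite{HM,BKM}, for linear equations without boundary. The derivation of fractional fluid equations is proposed as a goal in \cite{HM}, and formal derivations are given in \cite{EC,Zh}. We know of no rigorous derivation of a fractional fluid system in the presence of a wall.

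In the classical scaling, Leray solutions have been obtained from the BGK equation in \cite{SR} and from the Boltzmann equation in \cite{GSR}. For bounded domains see \cite{MS,JM,JZ}. There a fixed positive accommodation coefficient leads to Dirichlet conditions and leaves no trace in the interior equations. A term like $\partial_t\varpi$ is known from the Oberbeck--Boussinesq limit \cite{BFO}.

The variable $s$ is taken from linear non-classical transport \cite{LV}, whose fractional limit is studied in \cite{FS}. Fractional powers of $\partial_t+v\cdot\nabla_x$ appear in the theory of L\'evy walks \cite{SM}. Our proof uses entropy bounds as in \cite{BGL}, transported test functions as in \cite{Me,AS}, the transfer of equi-integrability from $v$ to $x$ of \cite{GSR}, and the treatment of acoustic waves of \cite{LM}. The main new estimate is Lemma \ref{gain}. It shows that the entropy which long flights lose at the wall controls $2+\alpha$ velocity moments. Since $2+\alpha>3$, the heat flux needs no renormalization.

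\section{Uniform estimates and transported test functions}\label{sec:est}

Constants $c,C>0$ do not depend on $\eps$. They may depend on $T$ and on test functions. We write $D=\operatorname{diam}\Omega$, $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and $\tau(x,v)=\inf\{s>0:x+sv\notin\Omega\}$. In terms of the hitting point $y=x+\tau v$,
\begin{equation}\label{flux}
dm=M\,v\cdot\nu(y)\,dS(y)\,dv\,d\tau,\qquad v\cdot\nu(y)>0,\quad 0<\tau<\tau(y,-v).
\end{equation}
Free flight carries the incoming flux measure $M|v\cdot\nu|\,dS\,dv$ to the outgoing one. The wall carries the outgoing measure to $1-b$ times the incoming one. Hence, for almost every starting point, the wall is almost surely met only transversally and at points where $\nu$ exists. Summation over the number of encounters gives $\int P_s\phi\,dm\le\int\phi\,dm$ for $\phi\ge0$. So $P_s$ and its adjoint $S_s$ are positive contractions on all spaces $L^r(m)$.

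We call $\psi(x,v)$ \emph{admissible} if it is $C^1$ in $x$, vanishes for $x$ outside a compact set $K\subset\Omega$, and satisfies $|\psi|+|\nabla_x\psi|\le C\jv^3$.

\begin{lemma}\label{flight}
Almost surely the wall is met finitely often in bounded time. For $k\ge0$ and admissible $\psi$,
\begin{gather}
P_s\jv^k\le C_k\big(1+\jv^ke^{-cs|v|}\big),\label{mom}\\
\partial_sP_s\psi=P_s(v\cdot\nabla_x\psi),\qquad|P_s\psi-\psi|\le C\jv^3\min(1,s\jv).\label{dynkin}
\end{gather}
\end{lemma}

\begin{proof}
A particle with speed $|v|$ meets the wall in every time interval of length $D/|v|$. Each encounter is specular with probability at most $1-a_0$. So runs of specular reflections are finite, and the probability of having had only such reflections up to time $s$ is at most $Ce^{-cs|v|}$.

By the interior cone property, the flight following a re-emission lasts longer than $1$ with probability at least $c$. The expected number of re-emissions in a time interval of length one is therefore bounded. Decomposing according to the last re-emission before time $s$, we get
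\[
P_s\jv^k\le C\jv^ke^{-cs|v|}+C\sum_{j\ge0}\int|v'|\langle v'\rangle^kM(v')e^{-cj|v'|}dv',
\]
and the series converges. Since $\psi$ vanishes near the wall, $s\mapsto\psi(Z_s)$ has the derivative $(v\cdot\nabla_x\psi)(Z_s)$. Now \eqref{dynkin} follows from \eqref{mom}.
\end{proof}

In particular $P_s1=S_s1=1$ if $b\equiv0$. The joint distribution of the two ends of a flight is the measure $K_s$ given by
\[
\int\Phi\,dK_s=\int\E_z\Phi(z,Z_s)\,dm(z)+\int\Phi(\dagger,z')(1-S_s1)(z')\,dm(z').
\]
Away from $\dagger$, both marginals of $K_s$ equal $m$. Fluctuations are extended to $\dagger$ by $0$ and densities by $1$. Then
\begin{equation}\label{form}
2(q,q-P_sq)=\int|q(z)-q(z')|^2dK_s .
\end{equation}

From now on $s$ denotes the rescaled flight time, that is, $\eps$ times the original one. Let
\[
p_\eps(s)=\eps^{-1-\alpha}p(s/\eps),\qquad\Psi_\eps(s)=\eps^{-\alpha}\Psi(s/\eps),\qquad\mu_\eps=\eta\Psi_\eps,\qquad\bar\mu_\eps(r)=\int_r^\infty\mu_\eps\,ds .
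\]
By \eqref{p}, $p_\eps\simeq(\eps+s)^{-1-\alpha}$ and $\Psi_\eps\simeq(\eps+s)^{-\alpha}$. Their pointwise limits are $\kappa s^{-1-\alpha}$ and $\frac\kappa\alpha s^{-\alpha}$. Both $\eps^\alpha p_\eps$ and $\mu_\eps$ are probability densities, and
\[
\eps^\alpha p_\eps\le C\mu_\eps,\qquad\bar\mu_\eps(r)\le\min(1,C\eta r^{1-\alpha}).
\]
We mostly drop the index $\eps$ from the unknowns and write
\[
f_\eps(t,x,v,s/\eps)=\Psi(s/\eps)M\big(1+\eta g(t,s)\big),\qquad f_\eps|_{s=0}=MN,\qquad N=1+\eta n,\qquad F^{in}=1+\eta g^{in}.
\]
Integration along characteristics turns \eqref{kin}--\eqref{ic} into
\begin{gather}
g(t,s)=S_sn(t-\eta s)\quad\text{for }\eta s<t,\qquad g(t,s)=S_{t/\eta}\,g^{in}\quad\text{for }\eta s\ge t,\label{mild}\\
MN(t)=\mathcal M[M\bar F(t)],\qquad\bar F(t)=\int_0^\infty\eps^\alpha p_\eps(s)\big(1+\eta g(t,s)\big)ds.\label{coll}
\end{gather}
A \emph{solution} is a function $N\ge0$ satisfying \eqref{mild} and \eqref{coll}, with $H(N(t))$ locally bounded. Note that $\bar g=\int\mu_\eps g\,ds$.

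We put $Y(t)=H(N(t))$ for $t>0$ and $Y(t)=H(F^{in})$ for $t\le0$. For a density $F$, the function $1+S_s(F-1)$ is the conditional mean of $F(z)$ given $z'$ under $K_s$. Jensen's inequality therefore gives
\begin{equation}\label{jensen}
H(1+\eta g(t,s))\le Y(t-\eta s).
\end{equation}

With $h(y|y')=y\log(y/y')-y+y'$ we shall use
\begin{equation}\label{young}
h(y|y')\ge(\sqrt y-\sqrt{y'})^2,\qquad\zeta y\le h(y|y')+(e^\zeta-1)y'\quad(\zeta\in\R).
\end{equation}
The choice $y'=1$, $\zeta=\pm\eta\Lambda\jv^2/4$ yields
\begin{equation}\label{young2}
\jv^2|g|\le C\Big(\frac{h(1+\eta g)}{\Lambda\eta^2}+\Lambda W\Big),\qquad W(v)=e^{|v|^2/3},\quad0<\Lambda\le\frac1\eta .
\end{equation}

\begin{lemma}\label{exist}
For each $\eps$ there is a global solution.
\end{lemma}

\begin{proof}
We use velocity averaging, as in \cite{Pe}. The set $\mathcal K$ of all $N\ge0$ with $H(N(t))\le H(F^{in})$ for almost all $t$ is convex and weakly compact in $L^1(e^{-t}dt\,dm)$. Given $N\in\mathcal K$, define $\bar F$ by \eqref{mild} and \eqref{coll}, and put $\Phi N=\mathcal M[M\bar F]/M$. Maxwellians minimize the entropy for given moments. Together with \eqref{jensen} this shows $\Phi\mathcal K\subset\mathcal K$. By Schauder's theorem it suffices to prove that $N_j\rightharpoonup N$ in $\mathcal K$ implies $\Phi N_j\to\Phi N$ strongly.

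We have
\[
\bar F_j(t)-\bar F(t)=\int_0^{t/\eta}\eps^\alpha p_\eps(s)S_s(N_j-N)(t-\eta s)\,ds .
\]
If the kernel $\eps^\alpha p_\eps$ is replaced by $e^{-\lambda s}$, $\lambda>0$, we obtain functions $G_j\rightharpoonup0$ with $(\eta\partial_t+v\cdot\nabla_x+\lambda)G_j=N_j-N$ in the interior. The averaging lemma \cite{GLPS} states that the averages against bounded, compactly supported functions of $v$ are strongly compact in $L^1_{loc}$, provided the functions and their transport derivatives are weakly compact in $L^1_{loc}$. By uniform integrability, these averages of $G_j$ tend to zero in $L^1(e^{-t}dt\,dx)$. Linear combinations of exponentials are dense in $L^1(0,\infty)$, so the same holds for $\bar F_j-\bar F$.

Large velocities are controlled by \eqref{young2} and \eqref{mom}, since
\[
\int_0^\infty p_\eps P_s(\jv^2\one_{|v|>L})\,ds\le C_\eps L^{-1}\jv^2 .
\]
Thus the mass, momentum and energy of $M\bar F_j$ converge in $L^1$, and almost everywhere along subsequences. Where the limiting mass is positive, so is the limiting temperature, and $\Phi N_j\to\Phi N$ pointwise. Scheff\'e's lemma gives convergence in $L^1$.
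\end{proof}

For $\eta s<t$ let
\[
\cE(t,s)=\int h\big(N(t-\eta s,z)\,\big|\,N(t,z')\big)\,dK_s .
\]
For $\eta s\ge t$ we replace $N(t-\eta s)$ by $F^{in}$ and $K_s$ by $K_{t/\eta}$.

\begin{lemma}\label{entropy}
Every solution satisfies $H(N(t))\le CH(F^{in})$ and
\[
H(1+\eta\bar g(t))+\int_0^t\!\int_0^\infty p_\eps\,\cE\,ds\,dt'\le H(F^{in}).
\]
\end{lemma}

\begin{proof}
We have $h(y|y')=h(y)-y\log y'+y'-1$, and $y\log y'$ has the integrable upper bound $h(y)+y'$. For fixed $(t,x)$, $\log N$ is a combination of $1$, $v$, $|v|^2$, or else $N=\bar F=0$. Hence $\int\bar F\log N\,dm=\int N\log N\,dm$, and
\begin{equation}\label{gap}
\int_0^\infty p_\eps\cE(t,s)\,ds=\int_0^\infty p_\eps Y(t-\eta s)\,ds-\eps^{-\alpha}Y(t).
\end{equation}
The right hand side is $-\bar Y'(t)$, where
\[
\bar Y(t)=\int_0^\infty\mu_\eps(s)Y(t-\eta s)\,ds=\int_{-\infty}^t\Psi_\eps\Big(\frac{t-t'}\eta\Big)Y(t')\,dt' .
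\]
We have $\bar Y(0)=H(F^{in})$, and $H(1+\eta\bar g)\le\bar Y$ by \eqref{jensen}. Finally, \eqref{gap} and $\eps^\alpha p_\eps\le C\mu_\eps$ give $Y\le C\bar Y$.
\end{proof}

Let $R,U,\Theta$ be the parameters of $MN$. We split $(0,\infty)\times\Omega$ into the set $\cG$ where $|(R-1,U,\Theta-1)|\le1/10$ and its complement $\cB$, with time slices $\cB_t$. Define
\[
w_\eps=(\rho_\eps,u_\eps,\theta_\eps)=\frac{(R-1,U,\Theta-1)}\eta\one_\cG,\qquad
q[w]=\rho+u\cdot v+\theta\frac{|v|^2-d}2,\qquad Q=\frac{2(\sqrt N-1)}\eta,
\]
and $q_\eps=q[w_\eps]$. We set $w_\eps=0$ for $t<0$. Taylor expansion gives
\begin{equation}\label{taylor}
|n-q_\eps|+|Q-q_\eps|\le C\eta|w_\eps|^2W^{1/2}\qquad\text{on }\cG .
\end{equation}
We also have the formulas
\begin{align*}
\int h(N)M\,dv&=h(R)+\frac R2\big(|U|^2+d(\Theta-1-\log\Theta)\big),\\
\int(\sqrt N-1)^2M\,dv&=R+1-2\sqrt R\Big(\frac{2\sqrt\Theta}{1+\Theta}\Big)^{d/2}e^{-|U|^2/(4+4\Theta)} .
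\end{align*}
They show that
\begin{equation}\label{lower}
\int h(N)M\,dv\ge\int(\sqrt N-1)^2M\,dv\ge\begin{cases}c\eta^2|w_\eps|^2&\text{on }\cG,\\ c(R+1)&\text{on }\cB.\end{cases}
\end{equation}
With Lemma \ref{entropy} and \eqref{young2} we obtain, uniformly in $t$,
\begin{equation}\label{unif}
\begin{gathered}
\|w_\eps\|_{L^2(\Omega)}+\|\jv Q\|+\int\jv^2|\bar g|\,dm\le C,\qquad\int|n-q_\eps|\,dm\le C\eta,\\
\int\one_{\cB_t}\jv^2(N+1)\,dm\le C\eta^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{gain}
With $\beta_\eps(v)=\min(\jv,1/\eps)^\alpha$,
\[
\int_0^T\!\!\int\one_{\cB_t}\jv^2\beta_\eps\,(N+1)\,dm\,dt\le C\eta^2 .
\]
\end{lemma}

\begin{proof}
Let $\one_{th}$ be the indicator of the event that the first encounter with the wall is not specular. This event has probability at least $a_0$, and the encounter has taken place by time $s$ if $s|v|\ge D$. We apply \eqref{young} with $y=N(t,z)$, $y'=N(t+\eta s,Z_s)$ and $\zeta=|v|^2/4$. We then multiply by $p_\eps(s)\one_{s|v|\ge D}\one_{\cB_t}(x)\one_{th}$ and integrate. Note that
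\[
p_\eps(s)\one_{s|v|\ge D}\,e^{|v|^2/4}\le C(1+s)^{-1-\alpha}W,\qquad y'\le h(y')+2 .
\]
By Lemma \ref{entropy} and $|\cB_t|\le C\eta^2$,
\begin{equation}\label{gain1}
\frac{a_0}4\int_0^T\!\!\int\one_{\cB_t}|v|^2\Psi_\eps(D/|v|)N\,dm\,dt\le C\eta^2+C\int_0^T\!\!\int_0^\infty\frac{\int WG_{t,s}\,dm}{(1+s)^{1+\alpha}}\,ds\,dt,
\end{equation}
where $G_{t,s}(z)=\one_{\tau(z)\le s}\,\E_z[\one_{th}\,h(N(t+\eta s,Z_s))]$.

After a non-specular encounter the past is forgotten. Hence $G_{t,s}$ depends on $z$ only through the hitting point $y$ and the hitting time $\tau$. In \eqref{flux}, for fixed $y$, $\tau$ and $v/|v|$, the speed $r$ ranges over an interval $(0,L)$. Moreover
\[
\int_0^LWMr^d\,dr\le C\int_0^LMr^d\,dr\qquad\text{for all }L>0 .
\]
It follows that
\[
\int WG_{t,s}\,dm\le C\int G_{t,s}\,dm\le CH(N(t+\eta s))\le C\eta^2 .
\]
Since $\jv^2\beta_\eps\le C(1+|v|^2\Psi_\eps(D/|v|))$, the claim follows from \eqref{gain1} and \eqref{unif}.
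\end{proof}

\begin{lemma}\label{compact}
For every compact $K\subset\Omega$,
\begin{gather}
\lim_{\eps\to0}\int_0^T\!\!\int_K\big(\eta^{-2}\one_\cB(R+1)+\eta|w_\eps|^3\big)dx\,dt=0,\label{ei}\\
\lim_{\lambda\to0}\limsup_{\eps\to0}\sup_{|r|+|y|\le\lambda}\|w_\eps(\cdot+\eta r,\cdot+y)-w_\eps\|_{L^2((0,T)\times K)}=0.\label{transl}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{unif}, short time intervals contribute little. It is therefore enough to work with a cut-off $\zeta\in C_c^\infty((0,\infty)\times\Omega)$. Let $\tilde Q=\zeta Q$ and $T_s\tilde Q(t,x,v)=\tilde Q(t+\eta s,x+sv,v)$. Norms in this proof are taken in $L^2(dt\,dx\,M\,dv)$ on the whole space.

\smallskip\noindent{\it Step 1: Translations along flights.}
Let $s\le2$, let $\eps$ be small, and let $d_0$ be the distance of the spatial support of $\zeta$ from $\partial\Omega$. By \eqref{unif}, velocities with $s|v|\ge d_0$ contribute at most $Cs^2$ to $\|T_s\tilde Q-\tilde Q\|^2$. For the other velocities, a segment with one end in the support of $\zeta$ lies in $\Omega$, and $|T_s\zeta-\zeta|\le Cs\jv$. Hence, by \eqref{young},
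\[
\|T_s\tilde Q-\tilde Q\|^2\le C\eta^{-2}\int_0^\infty\cE(t+\eta s,s)\,dt+Cs^2 .
\]
For $\eps\le\lambda\le1$ we have $p_\eps\ge c\lambda^{-1-\alpha}$ on $[\lambda,2\lambda]$. Lemma \ref{entropy} gives
\begin{equation}\label{shift}
\frac1\lambda\int_\lambda^{2\lambda}\|T_s\tilde Q-\tilde Q\|^2ds\le C\lambda^\alpha .
\end{equation}

\noindent{\it Step 2: Equi-integrability.}
For every measurable $V\subset\R^d$ and $\Lambda\ge9$,
\begin{equation}\label{eiv}
\int_VQ^2M\,dv\le C\Big(\Lambda|V|+\frac1{\log\Lambda}\Big)\eta^{-2}\int h(N)M\,dv .
\end{equation}
On $\cG$ this follows from $Q^2M\le C|w_\eps|^2$ and \eqref{lower}. On $\cB$ it follows from \eqref{lower} and
\[
(\sqrt N-1)^2\le N+1\le\Lambda+1+h(N)/(\log\Lambda-1).
\]
The time slices of $E=\cB\cup\{|w_\eps|>\eta^{-1/2}\}$ have measure at most $C\eta$. For fixed $(t,x)$ and $s\ge\lambda$, the set of all $v$ with $(t+\eta s,x+sv)\in E$ therefore has measure at most $C\eta\lambda^{-d}$. Using \eqref{shift} for a suitable $s\in[\lambda,2\lambda]$, and then \eqref{eiv}, we get
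\[
\|\one_E\tilde Q\|^2=\|(T_s\one_E)T_s\tilde Q\|^2\le C\lambda^\alpha+2\|(T_s\one_E)\tilde Q\|^2\le C\Big(\lambda^\alpha+\Lambda\eta\lambda^{-d}+\frac1{\log\Lambda}\Big).
\]
Thus $\|\one_E\tilde Q\|\to0$. We have $\eta|w_\eps|\le\sqrt\eta$ outside $E$ and $\eta|w_\eps|\le1$ everywhere. So \eqref{lower} gives \eqref{ei}, and \eqref{taylor} gives $\|\tilde Q-\zeta q_\eps\|\to0$.

\smallskip\noindent{\it Step 3: High frequencies.}
Let $\hat w(\xi,k)$ be the Fourier transform of $\zeta w_\eps$ in $(t,x)$. By Step 2 and \eqref{shift},
\[
\limsup_{\eps\to0}\iint\Big(\frac1\lambda\int_\lambda^{2\lambda}\!\!\int|e^{is(\eta\xi+v\cdot k)}-1|^2\,|q[\hat w]|^2M\,dv\,ds\Big)d\xi\,dk\le C\lambda^\alpha .
\]
The bracket is a quadratic form in $\hat w\in\mathbb C^{d+2}$. Its oscillating part tends to zero as $\lambda(\eta|\xi|+|k|)\to\infty$. For large $\lambda|k|$ this is due to the $v$-integration. For bounded $\lambda|k|$ it follows by integrating by parts in $s$. So the bracket is at least $c|\hat w|^2$ when $\eta|\xi|+|k|\ge L/\lambda$, with a fixed $L$. The integral of $|\hat w|^2$ over this region is then at most $C\lambda^\alpha+o(1)$, which implies \eqref{transl}.
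\end{proof}

\section{Proof of Theorem \ref{main}}

Existence is Lemma \ref{exist}. By \eqref{mild},
\begin{equation}\label{dual}
(\bar g(t),\phi)=\int_0^t\Psi_\eps\Big(\frac{t-t'}\eta\Big)\big(n(t'),P_{(t-t')/\eta}\phi\big)dt'+\bar\mu_\eps(t/\eta)\big(g^{in},P_{t/\eta}\phi\big).
\end{equation}
Let $\phi$ be a combination of $1$, $v$, $|v|^2$ with coefficients in $C_c^\infty(\Omega)$. We differentiate \eqref{dual} using \eqref{dynkin}. This is legitimate because \eqref{mom} gives
\begin{equation}\label{cubic}
\int_0^\infty\Psi_\eps P_s\jv^3ds\le C\eps^{-\alpha}\jv^2 .
\end{equation}
The terms which do not contain $\partial_sP_s\phi$ add up to $\eps^{-\alpha}(n,\phi)-\int p_\eps(g,\phi)\,ds$. This vanishes by \eqref{coll}. We obtain the conservation laws
\begin{equation}\label{cons}
\frac d{dt}(\bar g,\phi)=\frac1\eta(\bar g,v\cdot\nabla_x\phi).
\end{equation}
If $b\equiv0$, the same computation shows that $(\bar g,1)$ is constant. Everything now rests on an expansion of the flux in \eqref{cons}.

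\begin{lemma}\label{key}
For admissible $\psi$,
\begin{equation}\label{expand}
\frac{(\bar g(t),\psi)}\eta=\int_0^{t/\eta}\!\mu_\eps(s)\frac{((n\one_\cG)(t-\eta s),\psi)}\eta\,ds+\int_0^{t/\eta}\!\Psi_\eps(s)\big(q_\eps(t-\eta s),P_s\psi-\psi\big)ds+r_\eps(t).
\end{equation}
The second integral is bounded uniformly in $t$ and $\eps$, and $r_\eps\to0$ in $L^1(0,T)$. In particular,
\begin{equation}\label{close}
(\bar g-q_\eps,\psi)\to0\qquad\text{in }L^1(0,T).
\end{equation}
The convergences are uniform over all $\psi$ with the same set $K$ and the same admissibility constant.
\end{lemma}

\begin{proof}
We use \eqref{dual} with $\psi$ in place of $\phi$, and split $n=n\one_\cG+n\one_\cB$.

\smallskip\noindent{\it Step 1: Particles which have not collided.}
We have
\[
\int_0^{T/\eta}\bar\mu_\eps\,dr\le C\eta^{\alpha-1},\qquad\int_0^\infty\bar\mu_\eps(r)|v|e^{-cr|v|}dr\le C\min(1,\eta|v|^{\alpha-1}).
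\]
By \eqref{mom} and \eqref{young2}, the contribution of the last term of \eqref{dual} to $\|r_\eps\|_{L^1}$ is at most
\[
C\eta^{\alpha-1}+C\int|g^{in}|\jv^2\min(1,\eta|v|^{\alpha-1})\,dm\le C\big(\eta^{\alpha-1}+\Lambda^{-1}+\Lambda\eta\big).
\]
With $\Lambda=\eta^{-1/2}$ this tends to zero.

\smallskip\noindent{\it Step 2: Particles whose last collision was in $\cB$.}
Since $1<\alpha<2$, \eqref{dynkin} gives
\begin{equation}\label{frac}
\int_0^\infty\Psi_\eps|P_s\psi-\psi|\,ds\le C\int_0^\infty s^{-\alpha}\jv^3\min(1,s\jv)\,ds\le C\jv^{2+\alpha}.
\end{equation}
We use this for $\jv\le1/\eps$, and \eqref{cubic} for $\jv>1/\eps$. The result is
\[
\int_0^\infty\Psi_\eps|P_s\psi|\,ds\le C\eta^{-1}\one_K\jv^3\one_{\jv\le1/\eps}+C\jv^2\beta_\eps .
\]
For any $L\ge1$ we have $\jv^3\one_{\jv\le1/\eps}\le L^3+L^{1-\alpha}\jv^2\beta_\eps$. Also $|n|\le(N+1)/\eta$. By \eqref{ei} and Lemma \ref{gain}, the contribution of $n\one_\cB$ to $\|r_\eps\|_{L^1}$ is at most
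\[
L^3o(1)+CL^{1-\alpha}+C\eta .
\]
We let $\eps\to0$ and then $L\to\infty$.

\smallskip\noindent{\it Step 3: Particles whose last collision was in $\cG$.}
Write $P_s\psi=\psi+(P_s\psi-\psi)$. The first part gives the first integral in \eqref{expand}. In the second part, replacing $n\one_\cG$ by $q_\eps$ costs $O(\eta)$, by \eqref{taylor} and \eqref{frac}. What remains is bounded, by \eqref{frac} and \eqref{unif}.

\smallskip\noindent{\it Step 4: Proof of \eqref{close}.}
Multiplying \eqref{expand} by $\eta$ and using \eqref{taylor}, we get
\[
(\bar g(t),\psi)=\int_0^\infty\mu_\eps(s)(q_\eps(t-\eta s),\psi)\,ds+O(\eta)\qquad\text{in }L^1(0,T).
\]
Since $\bar\mu_\eps(\lambda)\to0$ for each $\lambda>0$, \eqref{transl} gives \eqref{close}.
\end{proof}

The boundary conditions are contained in the finiteness of $\cD$.

\begin{lemma}\label{noslip}
Let $q=\varpi+u\cdot v+\theta e\in L^2(m)$, with $\varpi$ constant, $\nabla\cdot u=0$ in $\Omega$, and $\cD(q)<\infty$. Then $q\in\mathbb H$, and the extensions by zero satisfy $\|(u,\theta)\|^2_{H^{\alpha/2}(\R^d)}\le C\cD(q)$.
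\end{lemma}

\begin{proof}
Let $\bar q(y,r)$ be the expected value of $q$ a time $r$ after a non-specular encounter at $y$. By \eqref{form} and Jensen's inequality,
\[
\int\!\!\int_0^\infty\frac{|q(x,v)-\bar q(x+\tau v,r)|^2}{(\tau+r)^{1+\alpha}}\,dr\,dm\le C\cD(q).
\]
We restrict the integral to $v=\xi\omega$ with $|\omega|=1$ and $1\le\xi\le2$, and to $\ell\le r\le2\ell$, where $\ell=\tau(x,\omega)$. The hitting point does not depend on $\xi$, and the functions $1,\xi,\xi^2$ are linearly independent. Hence
\[
\int_\Omega\int_{|\omega|=1}\ell^{-\alpha}\big((u\cdot\omega)^2+\theta^2\big)d\omega\,dx\le C\cD(q).
\]
By the exterior cone property, $\ell\le C\delta(x)$ on a set of directions of measure at least $c$. So $q_0=q-\varpi$ satisfies
\begin{equation}\label{hardy}
\int\tau(x,\pm v)^{-\alpha}q_0^2\,dm\le C\int_\Omega\delta^{-\alpha}(|u|^2+\theta^2)\,dx\le C\cD(q).
\end{equation}

Extend $q_0$ by zero. Using \eqref{form} on segments inside $\Omega$, and \eqref{hardy} on all other segments, we find
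\[
\int_0^\infty s^{-1-\alpha}\iint_{\R^{2d}}|q_0(x+sv,v)-q_0(x,v)|^2M\,dx\,dv\,ds\le C\cD(q).
\]
By Plancherel's theorem the left hand side is a constant times $\iint|v\cdot k|^\alpha|\hat q_0|^2M\,dv\,dk$. This dominates $\int|k|^\alpha(|\hat u|^2+|\hat\theta|^2)\,dk$.

Next, \eqref{hardy} gives $\lambda^{-1}\int_{\delta<\lambda}|u|\,dx\le C\lambda^{(\alpha-1)/2}\to0$. Thus $u$ is orthogonal to all gradients of functions in $C^\infty(\overline\Omega)$, which means $u\in L^2_\sigma$.

Finally, the absorbed particles give $\int b(x+\tau v)\tau^{-\alpha}q^2dm\le C\cD(q)$. If $b\not\equiv0$, then $\int b(x+\tau v)\tau^{-\alpha}dm=\infty$ by \eqref{flux}. Together with \eqref{hardy} this forces $\varpi=0$.
\end{proof}

We now pass to the limit.

\smallskip\noindent{\it Step 1: Weak limits.}
Along a subsequence, $w_\eps\rightharpoonup w=(\rho,u,\theta)$ weak-$\star$ in $L^\infty(0,\infty;L^2(\Omega))$. Let $q=q[w]$. By \eqref{unif}, $n\rightharpoonup q$ weakly in $L^1$ on bounded time intervals. By Lemma \ref{entropy} and \eqref{young2}, $\jv^2\bar g$ is uniformly integrable, and \eqref{close} identifies the weak limit of $\bar g$ as $q$.

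Multiplying \eqref{cons} by $\eta$ and using \eqref{close}, we obtain $\nabla\cdot u=0$ and $\nabla(\rho+\theta)=0$ in $\Omega$. Thus $q=\varpi(t)+u\cdot v+\theta e$ with $\varpi=\rho+\theta$.

\smallskip\noindent{\it Step 2: Dissipation.}
Let $\zeta(t',s,z,z')$ be bounded, Lipschitz in $t'$, and supported in a compact subset of $(0,t)\times(0,\infty)$ with respect to $(t',s)$. By \eqref{young},
\[
\eta^{-2}h(y|y')\ge\zeta\,\frac{y-y'}\eta-\frac{e^{\eta\zeta}-1-\eta\zeta}{\eta^2}\,y' .
\]
We insert this into $\cE$, transfer the time shift $\eta s$ to $\zeta$, and use $n\rightharpoonup q$ and $N\to1$ in $L^1$. This gives
\[
\liminf_{\eps\to0}\eta^{-2}\int_0^t\!\int_0^\infty p_\eps\cE\,ds\,dt'\ge\kappa\int_0^t\!\int_0^\infty\!\!\int\Big(\zeta\,\big(q(z)-q(z')\big)-\frac{\zeta^2}2\Big)dK_s\frac{ds\,dt'}{s^{1+\alpha}} .
\]
By \eqref{form}, the supremum of the right hand side over $\zeta$ is $\int_0^t\cD(q)\,dt'$. Lemmas \ref{entropy} and \ref{noslip} now show that $q(t)\in\mathbb H$ for almost all $t$, and that $u,\theta\in L^2(0,\infty;H^{\alpha/2}(\R^d))$.

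\smallskip\noindent{\it Step 3: Equicontinuity and the energy inequality.}
Let $\phi\in\mathbb V$ and $\psi=v\cdot\nabla_x\phi$. The moments of a Maxwellian and $\nabla\cdot\varphi=0$ give
\begin{equation}\label{conv}
I_\eps:=\frac{(n\one_\cG,\psi)}\eta=\int_\Omega R\Big(u_\eps\otimes u_\eps:\nabla\varphi+\frac{(d+2)\theta_\eps+\eta|u_\eps|^2}2\,u_\eps\cdot\nabla\chi\Big)dx .
\end{equation}
This is bounded uniformly in $t$. By \eqref{cons} and Lemma \ref{key}, the derivative of $(\bar g,\phi)$ is the sum of a bounded term and a term which tends to zero in $L^1(0,T)$. Hence $(\bar g(t),\phi)$ converges uniformly on $[0,T]$. Since $\mathbb V$ is dense in $\mathbb H$, $q$ has a weakly continuous representative, and the limit equals $(q(t),\phi)$ for every $t\ge0$.

By \eqref{young} with $y'=1$ and $\zeta=\eta\phi$,
\[
\liminf_{\eps\to0}\eta^{-2}H(1+\eta\bar g(t))\ge(q(t),\phi)-\tfrac12\|\phi\|^2 .
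\]
Taking the supremum over $\phi\in\mathbb V$ and using Step 2 and Lemma \ref{entropy}, we obtain \eqref{energy}.

\smallskip\noindent{\it Step 4: Convection.}
Since $\bar\mu_\eps(1)\le C\eta$, the time integral of the first term on the right of \eqref{expand} is $\int_0^tI_\eps\,dt'+O(\eta)$. By \eqref{ei}, we may replace $R$ by $1$ in \eqref{conv} and drop $\eta|u_\eps|^2$. By \eqref{transl}, we may then replace $w_\eps$ by $w_\eps*j_\lambda$, where $j_\lambda$ is a mollifier in $x$. The $\limsup$ as $\eps\to0$ of the resulting error tends to zero with $\lambda$.

Fix $\lambda$. Let $\rho',u',\theta'$ be the moments of $M\bar g$ against $1$, $v$, $(|v|^2-d)/d$, convolved with $j_\lambda$. Near the support of $(\varphi,\chi)$ they are bounded together with their $x$-derivatives. By \eqref{close}, they and their $x$-derivatives differ from those of $w_\eps*j_\lambda$ by $o(1)$ in $L^1$. Put
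\[
\varpi'=\rho'+\theta',\qquad\sigma'=\tfrac d2\theta'-\rho',\qquad c_*=\tfrac{d+2}d .
\]
By \eqref{cons} and \eqref{close},
\[
\eta\partial_tu'+\nabla\varpi'=o(1),\qquad\eta\partial_t\varpi'+c_*\nabla\cdot u'=o(1)\qquad\text{in }L^1 .
\]
As in \cite{LM}, it follows that
\begin{align*}
\big(\nabla\cdot(u'\otimes u')\big)_i&=\sum_ju'_j(\partial_ju'_i-\partial_iu'_j)+\partial_i\Big(\frac{|u'|^2}2-\frac{\varpi'^2}{2c_*}\Big)-\frac\eta{c_*}\partial_t(\varpi'u'_i)+o(1),\\
\frac{d+2}2\nabla\cdot(\theta'u')&=\nabla\cdot(\sigma'u')-\frac\eta2\partial_t\Big(|u'|^2+\frac{\varpi'^2}{c_*}\Big)+o(1).
\end{align*}
At each point $x$, both $\sigma'$ and $\partial_ju_i'-\partial_iu_j'$ have the form $(\bar g,\tilde\phi)$ with $\tilde\phi\in\mathbb V$. By Step 3 they converge strongly, so their products with $u'$ pass to the limit. The gradient does not contribute against $\varphi$. The time derivatives contribute $O(\eta)$. Using $\nabla\cdot u=0$ and $\nabla\varpi=0$, and letting $\lambda\to0$, we conclude that
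\[
\int_0^tI_\eps\,dt'\to\int_0^t\!\!\int_\Omega\Big(u\otimes u:\nabla\varphi+\frac{d+2}2\,\theta u\cdot\nabla\chi\Big)dx\,dt' .
\]

\noindent{\it Step 5: The nonlocal term.}
By weak convergence of $w_\eps$ and the bound \eqref{dynkin}, dominated convergence applies to the second term on the right of \eqref{expand}. Its time integral tends to
\[
\frac\kappa\alpha\int_0^t\!\int_0^\infty s^{-\alpha}(q,P_s\psi-\psi)\,ds\,dt' .
\]
Since $P_s\psi-\psi=\partial_s(P_s\phi-\phi-s\psi)$, an integration by parts turns this into $\int_0^t(q,\cA\phi)\,dt'$. Integrating \eqref{cons} in time now gives \eqref{weak}. \qed

\section{Discussion}

We first prove Theorem \ref{force}, which shows that the limit depends on the shape of the container in an essential way.

\begin{proof}[Proof of Theorem \ref{force}]
(i) For $b\equiv1$ we have $P_s\phi=\phi(x+sv,v)\one_{s<\tau}$. The substitution $v=r\omega$, $y=x+sv$ transforms $s^{-1-\alpha}ds\,dv$ into $r^{d-1+\alpha}|y-x|^{-d-\alpha}dr\,dy$. Let $m_k=\int_0^\infty r^{d-1+k}M\,dr$, so that $m_{k+2}=(d+k)m_k$. Integration in $r$ gives \eqref{expl} with
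\[
c_1=\kappa\,m_{\alpha+2},\qquad c_2=\frac\kappa4\big((2-\alpha)^2+2(d+\alpha)\big)m_\alpha,\qquad c_3=\frac\kappa2(\alpha-1)\,m_{\alpha+1}.
\]
If $\Omega$ is convex, the indicator in $J$ can be omitted. The operators are then Fourier multipliers, homogeneous of degree $\alpha$ and covariant under orthogonal maps. The symbol of $\mathcal C$ is therefore parallel to $k$. So $\mathcal C\chi$ is a gradient and $\mathcal C\cdot\varphi=0$. The symbol of $\mathcal L$, and that of $\mathcal V$ on $k^\perp$, are negative multiples of $|k|^\alpha$.

(ii) For a divergence free test field $\varphi$ let $\gamma_\varphi=\int e\,\cA(\varphi\cdot v)M\,dv\in L^\infty(\Omega)$. If $b\equiv0$, then $(1,\cA\phi)=0$ for $\phi\in\mathbb V$. Otherwise $\varpi=0$. Hence, if $u=0$ on $(0,t)$, \eqref{weak} and weak continuity give $\int\theta(0)\gamma_\varphi\,dx=0$. It suffices to show that $\gamma_\varphi\ne0$ for some $\varphi$.

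Flights which have not met the wall contribute $c_3\,\mathcal C\cdot\varphi$ to $\gamma_\varphi$. This expression vanishes when the indicator is omitted. Therefore
\[
\gamma_\varphi(x)=\int_\Omega\varphi(x')\cdot\Big(-c_3\one_{\Omega\setminus\mathcal S_\Omega(x)}(x')\frac{x'-x}{|x'-x|^{d+\alpha+1}}+G_x(x')\Big)dx',
\]
where $G_x$ is due to re-emitted particles.

To compute $G_x$, let $\Lambda_x$ be the expected counting measure of the places and times $(y,t_0)$ of re-emissions of a particle starting at $(x,v)$, integrated against $eM\,dv$. By the proof of Lemma \ref{flight}, $|\Lambda_x|(\partial\Omega\times[j,j+1])\le C$. Since there is no specular reflection, the $y$-marginal of $|\Lambda_x|$ does not charge $dS$-null sets. Decomposing according to the last re-emission, we get
\[
G_x(x')=\kappa\sqrt{2\pi}\int\one_{(y,x']\subset\Omega}\,(x'-y)\,|(x'-y)\cdot\nu(y)|\int_0^\infty\frac{M((x'-y)/r)}{(t_0+r)^{1+\alpha}r^{d+2}}\,dr\,d\Lambda_x(y,t_0).
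\]
For $x'$ in a compact subset of $\Omega$, the integrand is at most $C(1+t_0)^{-1-\alpha}$.

Fix $x'$. By the area formula, for almost every $y$ with $(x'-y)\cdot\nu(y)\ne0$, the line through $x'$ and $y$ meets $\partial\Omega$ only transversally and at points of differentiability. For such $y$ the indicator is constant near $x'$. If $(x'-y)\cdot\nu(y)=0$, the integrand is continuous at $x'$ anyway. By dominated convergence, $G_x$ is continuous in $\Omega$.

Suppose that all $\gamma_\varphi$ vanish. Using a countable dense family of test fields, we see that for almost every $x$ the field in brackets is the gradient of a locally Lipschitz function of $x'$. In a ball contained in $\Omega\setminus\{x\}$, the indicator of $\Omega\setminus\mathcal S_\Omega(x)$ depends only on the direction of $x'-x$. Integrating the gradient along short radial segments shows that this indicator agrees locally, almost everywhere, with a continuous function. It is therefore almost everywhere constant on the connected set $\Omega\setminus\{x\}$, and it vanishes near $x$.

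So almost all pairs of points of $\Omega$ see each other. Then $\overline\Omega$ is convex. A Lipschitz domain is the interior of its closure, so $\Omega$ is convex as well. This is a contradiction.
\end{proof}

For $b\equiv1$ the limit system reads
\[
\partial_tu+\nabla\cdot(u\otimes u)+\nabla P=c_1\mathcal Vu-c_3\,\mathcal C\theta,\qquad
\tfrac{d+2}2\big(\partial_t\theta+\nabla\cdot(u\theta)\big)=c_2\mathcal L\theta-c_3\,\mathcal C\cdot u .
\]
The coupling terms are skew-symmetric and produce no entropy. Their origin is geometric. Particles leaving a warm spot exert a radial force, which in free space is balanced by the pressure. A wall which casts a shadow cuts this field off, and the cut creates vorticity. By Theorem \ref{force}, for absorbing walls this happens exactly when $\Omega$ is not convex.

The limit also retains the coefficients of the wall law. Let $a\equiv0$, let $b$ be constant, and let $\chi\ge0$ be a nonzero test function. Then
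\[
(\chi e,P_s(\chi e))=\int e^2\chi(x)\chi(X_s)(1-b)^{k}dm,
\]
where $X_s$ is the billiard flow and $k$ is the number of reflections up to time $s$. By Poincar\'e recurrence, $\cD(\chi e)=-(\chi e,\cA(\chi e))$ is strictly increasing in $b$. Different values of $b\in(0,1]$ thus give different equations, although $u$ and $\theta$ vanish on the wall for all of them.

The restrictions in Theorem \ref{main} are used in the proof. The condition $\alpha>1$ makes the mean flight time finite, the Mach number $\eta$ small, and the moment in Lemma \ref{gain} of order higher than three. That lemma also needs $a+b\ge a_0$, so the purely specular wall is not covered.

\end{document}
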